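\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ssp}{\operatorname{ssp}}

\title[Strong path separation by depth-first search]
{Strongly separating graph edges by depth-first search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Xu, and Yang proved that the edges of an $n$-vertex graph can be strongly
separated by at most $10n-3$ paths. We give a short, self-contained proof,
based on one depth-first search and one greedy coloring. It yields $9n-1$
paths, and a small modification yields fewer than $7.5n$.
\end{abstract}

\maketitle

\section{Introduction}

The study of separating systems, begun by R\'enyi~\cite{Renyi}, asks how many
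subsets of a ground set are needed to tell its elements apart. Here the
elements are the edges of a graph $G$, and the subsets must be paths. A family
of simple paths in $G$ \emph{strongly separates} the edges of $G$ if, for each
ordered pair $(e,f)$ of distinct edges, some member contains $e$ but not $f$.
We write $\ssp(G)$ for the least size of such a family.

A bound linear in the number $n$ of vertices was conjectured by Falgas-Ravry,
Kittipassorn, Kor\'andi, Letzter, and Narayanan~\cite{FKKLN} for a weaker
notion of separation, and by Balogh, Csaba, Martin, and Pluh\'ar~\cite{BCMP}
for $\ssp(G)$. After Letzter~\cite{Letzter} reached $O(n\log^* n)$, Bonamy,
Botler, Dross, Naia, and Skokan~\cite{BBDNS} settled both conjectures with the
bound $19n$. Liu, Xu, and Yang~\cite{LXY} lowered it to $10n-3$, and Cranston,
Noyman, and Yu~\cite{CNY} then obtained $7.75n$.

These three linear bounds share a framework. One repeatedly takes a longest
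path, finds a set of vertices with small neighborhood by P\'osa
rotations~\cite{Posa}, separates the edges meeting this set, and deletes the
set. To reach the coefficient $10$, the proof in~\cite{LXY} adds a case
analysis that covers the chords of each cyclic length by three paths. It also
uses Fan's path covering theorem~\cite{Fan} and the theorem of Fernandes,
Hoppen, Kontogeorgiou, Mota, and Peng~\cite{FHKMP} on separating $2$-degenerate
graphs. The proof in~\cite{CNY} keeps all of these ingredients and adds a
contraction and lifting argument.

We prove the theorem of Liu, Xu, and Yang with none of these tools.

\begin{theorem}\label{thm:main}
Every $n$-vertex graph $G$ with at least one edge satisfies
\begin{equation}\label{eq:main}
 \ssp(G)\leq 9n-1\leq 10n-3.
\end{equation}
\end{theorem}

Joining some of the paths in pairs improves the bound to $(15n-1)/2$; see
Remark~\ref{rem:refinement}. This is smaller than the bound of~\cite{CNY},
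which is the best earlier one that we know.

The proof has two parts. We number the vertices by depth-first search and cover
every edge outside the search forest exactly twice, using $2n$ zigzag paths. We
then group these edges into two-edge detours and color the detours greedily
with at most $6n$ colors. Each color class fits on a single path, obtained by
rerouting a branch of the forest, and these paths distinguish the edges that
the zigzags do not. The edges of the forest are taken as paths on their own.

Several ideas come from earlier work. Routing a class of edges along a fixed
path, indexing such classes by sums of positions, and treating the connecting
edges separately are all taken from~\cite{BBDNS}. The zigzags are those of
Perles's argument for convex geometric graphs, as presented in~\cite{FJKMV}.
Extending paths at the neighbors of a vertex goes back to
Lov\'asz~\cite{Lovasz}, and paths covering every edge exactly twice appear in
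Li's theorem~\cite{Li} and, for separation, in~\cite{FHKMP}. The property of
depth-first search that we need is classical~\cite{Tarjan}. The new step is
the coloring in Lemma~\ref{lem:coloring}, which lets a single search forest
replace the sequence of longest paths.

\section{Proof of the main result}\label{sec:proof}

All graphs are finite and simple. A family of paths may contain one-vertex
paths and repeated paths, and its members are counted with multiplicity.

\subsection{Paths along a fixed order}\label{sec:zigzags}

In a graph on $\{1,\ldots,n\}$, two edges \emph{cross} if they can be written
as $xy$ and $x'y'$ with $x<x'<y<y'$.

\begin{lemma}\label{lem:zigzags}
Every graph $H$ on $\{1,\ldots,n\}$ has a family
$\mathcal Z=(L_1,R_1,\ldots,L_n,R_n)$ of paths with the following properties.
\begin{enumerate}
\item[(a)] Each vertex $u$ is an endpoint of both $L_u$ and $R_u$. It is the
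largest vertex of $L_u$ and the smallest vertex of $R_u$.
\item[(b)] No member contains two crossing edges.
\item[(c)] Every edge lies on exactly two members.
\item[(d)] If $a<b<v$, and $a,b$ are consecutive among the neighbors of $v$,
then exactly one member contains both $av$ and $bv$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Take such a family for
$H-n$, and let $R_n$ be the one-vertex path $n$. If $n$ is isolated, let $L_n$
be this path as well. Otherwise, let $a_1<\cdots<a_d$ be the neighbors of $n$,
and form the paths
\begin{equation}\label{eq:extension}
 P_0=R_{a_1}+a_1n,\qquad
 P_i=R_{a_{i+1}}+a_{i+1}n+na_i\quad(1\leq i<d),\qquad
 P_d=na_d.
\end{equation}
They are simple because, by (a), all vertices of $R_{a_j}$ lie in the interval
$[a_j,n-1]$. For the same reason, the added edges create no crossing. Put
$L_n=P_0$ and replace $R_{a_i}$ by $P_i$ for $1\leq i\leq d$. Then (a) and (b)
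hold. Each old member has been kept or extended exactly once, so (c) and (d)
persist for the edges of $H-n$. The new edge $a_in$ lies on exactly $P_{i-1}$
and $P_i$, which gives (c) and (d) for the edges at $n$.
\end{proof}

\subsection{Detours along a search forest}\label{sec:detours}

Run a depth-first search on $G$, and name the vertices $1,\ldots,n$ in the
order of their discovery. Let $T$ be the search forest, and let $T_t$ be the
path in $T$ to the vertex $t$ from the root of its component. The vertices
increase along $T_t$. Moreover,
\begin{equation}\label{eq:dfs}
 uv\in E(G)\ \text{ and }\ u\leq t\leq v
 \quad\Longrightarrow\quad u\in V(T_t).
\end{equation}
Indeed, $T_t$ is the stack of the search when $t$ is discovered, and $u$ stays
on the stack from its own discovery until after that of its neighbor $v$.

Let $H=G-E(T)$, and let $\mathcal Z$ be the family given by
Lemma~\ref{lem:zigzags} for $H$. For a vertex $v$, let $a_1<\cdots<a_d$ be its
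smaller neighbors in $G$, if there are any. By~\eqref{eq:dfs} they all lie on
$T_v$. Hence $a_d$ is the parent of $v$, and $a_iv\in E(H)$ for $i<d$. We call
the two-edge paths
\[
 a_1va_2,\quad a_3va_4,\quad a_5va_6,\quad\ldots
\]
the \emph{detours} through $v$; if $d$ is odd, the edge $a_dv$ of $T$ is left
unused. The detours of $G$ are edge-disjoint, and every edge of $H$ lies in one
of them. We denote the detour $avb$ with $a<b<v$ by $(a,b,v)$.

For each detour $D=(a,b,v)$, parts (c) and (d) of Lemma~\ref{lem:zigzags} let
us fix a member $Z(D)$ of $\mathcal Z$ that contains all of $E(D)\cap E(H)$.
In particular, $Z(D)$ contains $av$.

\begin{lemma}\label{lem:coloring}
Each detour $D=(a,b,v)$ can be given an integer color $c(D)$ with
\begin{equation}\label{eq:range}
 3(b+v)\leq c(D)<6v
\end{equation}
so that any two detours of the same color can be named $D=(a,b,v)$ and
$D'=(a',b',v')$ with
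\begin{equation}\label{eq:compatible}
 v\neq v',\qquad b\leq a',\qquad E(Z(D))\cap E(D')=\varnothing.
\end{equation}
\end{lemma}

\begin{proof}
Color the detours $(a,b,v)$ one at a time, in nonincreasing order of $b$.
Suppose that $D=(a,b,v)$ is next, and put $\ell=v-b$. Then~\eqref{eq:range}
permits $3\ell$ colors. Call an already colored detour $D'=(a',b',v')$ an
\emph{obstacle} if its color is one of these and~\eqref{eq:compatible} fails.
It suffices to show that there are fewer than $3\ell$ obstacles.

For an obstacle we have $b\leq b'$, and~\eqref{eq:range} gives $b+v<2v'$ and
$b'+v'<2v$. Therefore
\begin{equation}\label{eq:near}
 b\leq b'<v\qquad\text{and}\qquad v-\ell/2<v'<v+\ell.
\end{equation}
Thus $v'$ has at most $(\ell-1)/2$ possible values below $v$, and at most
$\ell-1$ above $v$. We count the obstacles according to the first condition
in~\eqref{eq:compatible} that fails.

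If $v'=v$, then $b<a'<b'<v$. The pairs $\{a',b'\}$ of different detours through
$v$ are disjoint, so there are at most $(\ell-1)/2$ such obstacles.

If $v'\neq v$ and $a'<b$, then $a'<b\leq b'$. At most one detour through each
$v'$ has this property, so there are at most $3(\ell-1)/2$ such obstacles.

In the remaining case, $v'\neq v$, $b\leq a'$, and $Z(D)$ contains an edge
$xv'$ of $D'$. Here $a<b\leq x\leq b'<v$. Since $xv'$ does not cross the edge
$av$ of $Z(D)$, we have $v'<v$. The path $Z(D)$ has at most two edges at each
$v'$, so there are at most $\ell-1$ such obstacles.

Altogether there are at most $3(\ell-1)$ obstacles.
\end{proof}

Fix such a coloring. All its colors lie in the set $K=\{6,7,\ldots,6n+5\}$,
which has size $6n$.

\begin{lemma}\label{lem:routing}
For every $k\in K$ there is a path $B_k$ in $G$ that contains an edge of $H$
if and only if that edge lies in a detour of color $k$.
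\end{lemma}

\begin{proof}
Put $t=\lfloor k/6\rfloor$. If $(a,b,v)$ has color $k$, then~\eqref{eq:range}
gives $a<b\leq t<v$. Thus $a$ and $b$ lie on $T_t$ by~\eqref{eq:dfs}, while $v$
does not. For every such detour, replace the subpath of $T_t$ from $a$ to $b$
by $avb$. By~\eqref{eq:compatible}, the replaced subpaths are edge-disjoint and
the inserted vertices are distinct. The result is the required simple path.
\end{proof}

\subsection{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal P$ consist of the edges of $T$, each taken as a path, the members
of $\mathcal Z$, and the paths $B_k$ for $k\in K$. Since $n\geq2$,
\[
 |\mathcal P|\leq(n-1)+2n+6n=9n-1\leq10n-3.
\]

Given distinct edges $e$ and $f$, we look for a member containing $e$ but not
$f$. If $e\in E(T)$, take $e$ itself. If $e\in E(H)$ and $f\in E(T)$, take a
member of $\mathcal Z$ through $e$.

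Now let $e,f\in E(H)$. Each of them lies on exactly three members of
$\mathcal P$, namely two members of $\mathcal Z$ and one path $B_k$. As these
numbers are equal, it is enough to find a member containing exactly one of $e$
and $f$. If their detours have different colors, one of the paths $B_k$ will
do. If their detours are distinct and have the same color, name them $D$ and
$D'$ as in~\eqref{eq:compatible} and take $Z(D)$. If $e$ and $f$ form a single
detour, then by Lemma~\ref{lem:zigzags}(d), only one of the two members of
$\mathcal Z$ through $e$ contains $f$, and we take the other.
\end{proof}

\begin{remark}\label{rem:refinement}
The edges of $T$ can be absorbed into the zigzags, which gives
\begin{equation}\label{eq:refinement}
 \ssp(G)\leq(15n-1)/2.
\end{equation}
Change the construction in Lemma~\ref{lem:zigzags} at each step that adds a
vertex $v$ having a parent $p$ in $T$. If $v$ has no smaller neighbor in $H$,
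let $L_v$ be the edge $pv$. Otherwise, let $a_d$ be the largest such neighbor,
and take $P_d=pva_d$ in~\eqref{eq:extension}. Since $a_d<p<v$, property (a)
still holds, so all later extensions are still simple paths. Every member has
the same edges of $H$ as before. In addition, every edge of $T$ now lies on
exactly one member, and no member contains two edges of $T$.

By (a), the union of $L_u$ and $R_u$ is a path. Replace these two members by
their union unless both contain an edge of $T$. At most $(n-1)/2$ pairs remain
unjoined, so the resulting family $\mathcal Z^*$ has at most $n+(n-1)/2$
members. To prove~\eqref{eq:refinement}, we check that $\mathcal Z^*$ and the
$6n$ paths $B_k$ strongly separate the edges of $G$.

Two edges of $T$ lie on different members of $\mathcal Z^*$, and each lies on
only one, so they are separated in both directions.

Next, let $e\in E(H)$, and let $f$ be the edge of $T$ joining a vertex $w$ to
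its parent. As $e$ lies on two members of $\mathcal Z^*$ and $f$ on one, some
member contains $e$ but not $f$. For the other direction, \eqref{eq:range}
shows that a detour $(a,b,v)$ of color $6w$ or $6w+1$ has $b+v\leq2w$, and
hence $b<w$. Thus both $B_{6w}$ and $B_{6w+1}$ retain the last edge $f$ of
$T_w$, and at most one of them contains $e$.

Finally, let $e,f\in E(H)$ be distinct. Each still lies on exactly three of our
paths, so we may assume that they lie on the same path $B_k$. The proof above
then gives a member of $\mathcal Z$ containing exactly one of them. Both edges
join $\{1,\ldots,t\}$ to $\{t+1,\ldots,n\}$, where $t=\lfloor k/6\rfloor$, and
by (a) at most one of $L_u$ and $R_u$ contains an edge of this kind. Hence the
corresponding member of $\mathcal Z^*$ also contains exactly one of $e$ and
$f$, as required.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCMP}
J.~Balogh, B.~Csaba, R.~R. Martin, and A.~Pluh\'ar.
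On the path separation number of graphs.
\emph{Discrete Appl. Math.}, 213:26--33, 2016.

\bibitem{BBDNS}
M.~Bonamy, F.~Botler, F.~Dross, T.~Naia, and J.~Skokan.
Separating the edges of a graph by a linear number of paths.
\emph{Adv. Comb.}, Paper No.~6, 2023.

\bibitem{CNY}
D.~W. Cranston, J.~Noyman, and G.~Yu.
Separating path systems of size at most $7.75n$.
arXiv:2610.07488, 2026.

\bibitem{FKKLN}
V.~Falgas-Ravry, T.~Kittipassorn, D.~Kor\'andi, S.~Letzter, and B.~Narayanan.
Separating path systems.
\emph{J. Comb.}, 5:335--354, 2014.

\bibitem{Fan}
G.~Fan.
Subgraph coverings and edge switchings.
\emph{J. Combin. Theory Ser. B}, 84:54--83, 2002.

\bibitem{FHKMP}
Fernandes, Hoppen, Kontogeorgiou, Mota, and Peng.
Work on separating path systems of $2$-degenerate graphs, as described
in~\cite{LXY} and~\cite[Section~2]{CNY}.

\bibitem{FJKMV}
Z.~F\"uredi, T.~Jiang, A.~Kostochka, D.~Mubayi, and J.~Verstra\"ete.
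Tight paths in convex geometric hypergraphs.
\emph{Adv. Comb.}, 2020. arXiv:2002.09457.

\bibitem{Letzter}
S.~Letzter.
Separating path systems of almost linear size.
\emph{Trans. Amer. Math. Soc.}, 377, 2024. arXiv:2211.07732.

\bibitem{Li}
H.~Li.
Perfect path double covers in every simple graph.
\emph{J. Graph Theory}, 14:645--650, 1990.

\bibitem{LXY}
X.-C. Liu, B.~Xu, and X.~Yang.
Strongly separating graph edges with $10n$ paths.
arXiv:2609.08994, 2026.

\bibitem{Lovasz}
L.~Lov\'asz.
On covering of graphs.
In \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, pages 231--236.
Academic Press, 1968.

\bibitem{Posa}
L.~P\'osa.
Hamiltonian circuits in random graphs.
\emph{Discrete Math.}, 14:359--364, 1976.

\bibitem{Renyi}
A.~R\'enyi.
On random generating elements of a finite Boolean algebra.
\emph{Acta Sci. Math. (Szeged)}, 22:75--81, 1961.

\bibitem{Tarjan}
R.~Tarjan.
Depth-first search and linear graph algorithms.
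\emph{SIAM J. Comput.}, 1:146--160, 1972.

\end{thebibliography}

\end{document}
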